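\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lp}[1]{\bigl\|#1\bigr\|_{L^p}}

\title{A short proof of the convergence rate and the limit theorems\\
for the modified Euler scheme for fractional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Liu and Nualart determined the strong rate of convergence of the modified
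Euler scheme for a stochastic differential equation driven by a fractional
Brownian motion with Hurst parameter $H>\frac12$. They also found the limit of
the normalized error, which is driven by an independent Brownian motion if
$H\le\frac34$ and by a Rosenblatt process if $H>\frac34$. We give one short proof
of these three results. We show, path by path, that to first order the error is
the image of an explicit process of iterated integrals under a bounded linear
operator which does not depend on the step size. What remains is an elementary
computation with Gaussian quadratic forms. The proof uses no Malliavin
derivatives, fractional derivatives, fourth moment theorem or limit theorems for
weighted sums. It needs only $C^2_b$ coefficients, and it bounds the error in a
H\"older norm.
\end{abstract}

\noindent\textit{MSC 2020.} Primary 60H10; secondary 60H35, 60G22, 60F17.

\noindent\textit{Key words.} Fractional Brownian motion, modified Euler scheme,
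Young integral, Gaussian quadratic forms, stable convergence, Rosenblatt process.

\section{Introduction}\label{s:intro}

Let $B=(B^1,\dots,B^m)$ be a fractional Brownian motion (fBm) with Hurst parameter
$H\in(\frac12,1)$, and let $X$ solve the $\R^d$-valued stochastic differential
equation (SDE)
\begin{equation}\label{sde}
X_t=x+\int_0^t b(X_s)\,ds+\sum_{j=1}^m\int_0^t\sigma^j(X_s)\,dB^j_s,
\qquad t\in[0,T],
\end{equation}
with integrals taken path by path in the sense of Young \cite{Yo}. Our standing
assumption is that $b,\sigma^1,\dots,\sigma^m$ belong to $C^2_b$, that is, they are
bounded and continuous together with their derivatives of orders one and two.
By results of Lyons \cite{Ly} and of Nualart and R\u{a}\c{s}canu \cite{NR}, there
is then exactly one solution whose paths are H\"older continuous of every order
less than $H$.

For $n\ge2$ put $h=T/n$, $t_k=kh$ and $\eta(t)=\eta_n(t)=h\lfloor t/h\rfloor$. The
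naive Euler scheme freezes the coefficients of (\ref{sde}) at time $\eta(s)$. Its
error is of order $n^{1-2H}$ (see \cite{Mi,NN}), which is poor when $H$ is near
$\frac12$. For this reason Hu, Liu and Nualart \cite{HLN} proposed the
\emph{modified Euler scheme}, defined by $X^n_0=x$ and, for $t\in[t_k,t_{k+1}]$,
\begin{equation}\label{scheme}
\begin{split}
X^n_t=X^n_{t_k}&+b(X^n_{t_k})(t-t_k)+\sum_{j=1}^m\sigma^j(X^n_{t_k})(B^j_t-B^j_{t_k})\\
&+\frac12\sum_{j=1}^m(\nabla\sigma^j\sigma^j)(X^n_{t_k})(t-t_k)^{2H}.
\end{split}
\end{equation}
Here $\nabla\sigma^j$ is the Jacobian matrix of $\sigma^j$. Their main result has
three parts, Theorems 4.1, 6.1 and 8.1 of \cite{HLN}. The first states that, for
$b\in C^3_b$, $\sigma\in C^4_b$ and all $p\ge1$,
\begin{equation}\label{rate}
\sup_{t\le T}\bigl(\E|X_t-X^n_t|^p\bigr)^{1/p}\le C\gamma_n^{-1},
\qquad
\gamma_n=\begin{cases}
n^{2H-1/2},& \frac12<H<\frac34,\\[2pt]
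n/\sqrt{\log n},& H=\frac34,\\[2pt]
n,& \frac34<H<1.
\end{cases}
\end{equation}
The other two assume $b\in C^4_b$ and $\sigma\in C^5_b$, and identify the limit of
$\gamma_n(X-X^n)$ as the solution of a linear SDE. If $H\le\frac34$, the
convergence is stable in $C([0,T];\R^d)$, and the SDE is forced by a Brownian
motion independent of $B$. If $H>\frac34$, the convergence holds in $L^p$ at each
time, and the SDE is forced by a generalized Rosenblatt process.

In this paper we give a short proof of all three parts, in a stronger form. The
coefficients need only be $C^2_b$, and both (\ref{rate}) and the $L^p$ convergence
hold with a H\"older norm inside the expectation. The separate result of
\cite{HLN} on the weak rate of convergence is not considered here.

To explain the argument, write $B^0_t=t$, $V_0=b$, $V_j=\sigma^j$ for $j\ge1$, and
$V_{ij}=\nabla V_j\,V_i$. For $0\le i,j\le m$ define
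\begin{equation}\label{Q}
Q^{n,ij}_t=\int_0^t\bigl(B^i_s-B^i_{\eta(s)}\bigr)\,dB^j_s-\one_{\{i=j\ge1\}}\kappa_t,
\qquad
\kappa_t=H\int_0^t\bigl(s-\eta(s)\bigr)^{2H-1}ds .
\end{equation}
A first-order Taylor expansion shows that, up to a negligible remainder, the
scheme solves the Young equation
\[
dX^n=\sum_jV_j(X^n)\,dB^j-\sum_{i,j}V_{ij}(X^n)\,dQ^{n,ij}.
\]
The coefficients of this equation are not frozen, so no discrete sums have to be
studied. The process $\gamma_nQ^n$ is bounded in the H\"older norm of any order
$\alpha<\frac12$. Since $H+\frac12>1$, this is enough for Young's inequality, and
subtracting the equation above from (\ref{sde}) leads to
\begin{equation}\label{idea}
X-X^n=\cL Q^n+o(\gamma_n^{-1}).
\end{equation}
Here $\cL$ is a random bounded linear operator on $\alpha$-H\"older paths which
does not depend on $n$. Both limit theorems follow by applying $\cL$ to the limit
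of $\gamma_nQ^n$. To find that limit, we regard the entries of $Q^n$ as quadratic
forms in $B$. Their eigenvalues are $O(1/n)$, so the limit is Gaussian as soon as
$\gamma_n/n\to0$, that is, when $H\le\frac34$. When $H>\frac34$ their kernels,
multiplied by $n$, form a Cauchy sequence.

Several of these ideas have a history. For semimartingales, the reduction of the
Euler error to a process like (\ref{Q}) is due to Kurtz and Protter \cite{KP} and
to Jacod and Protter \cite{JP}, and (\ref{idea}) is a pathwise version of their
principle. The three regimes in (\ref{rate}) were found for the L\'evy area by
Neuenkirch, Tindel and Unterberger \cite{NTU}. Liu and Tindel \cite{LT}, who treat
$\frac13<H<\frac12$ by discrete rough path methods, already view the scheme as an
equation with an additional driver in the second chaos. For
$\frac13<H\le\frac12$, Aida and Naganuma \cite{AN} prove an expansion of the type
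(\ref{idea}), whose main term is a Jacobian times a weighted sum, by interpolating
between the scheme and the solution. Modified equations are used for a Milstein
scheme by Huang \cite{Hua}, and H\"older spaces are used to obtain the limit laws
of discretization errors in \cite{DGL,FU}.

For $H>\frac12$ the closest works are two later papers of Hu, Liu and Nualart. In
\cite{HLN2} they recover (\ref{rate}) from a general theory of Taylor schemes,
using the positivity of the covariance kernel and a Young-type moment bound for
weighted sums. In \cite{HLN3} this bound lets them treat the Crank--Nicolson scheme
without Malliavin derivatives of the scheme. The shortest route to the full
theorem that we know of in the literature combines this method with Sections 5
and 7 of \cite{HLN}. It requires an $n$-dependent fundamental matrix and its
inverse, the convergence of both, a fourth moment computation, a limit theorem in
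law for weighted sums \cite{CNP}, a second such theorem in $L^p$, and a proof of
tightness for the error. The expansion (\ref{idea}) and the eigenvalue bound
replace all of these steps. Apart from the existence of $X$, we quote only
textbook facts, which are recalled in Section~\ref{s:prelim}.

That section also constructs the two limiting noises. Section~\ref{s:est} contains
two pathwise estimates, from which the rate and the expansion (\ref{idea}) are
derived in Section~\ref{s:rate}. The limit theorems for $H\le\frac34$ and
$H>\frac34$ occupy Sections~\ref{s:clt} and~\ref{s:ros}. Section~\ref{s:naive}
records what the same argument gives for the naive scheme. The moments of $Q^n$
are bounded in the Appendix.

\section{Preliminaries and notation}\label{s:prelim}

The intervals $[t_k,t_{k+1}]$ are called \emph{cells}. Sums over $i$ and $j$ run
from $0$ to $m$ unless a range is shown. For a path $f$ we write $f_{s,t}=f_t-f_s$.
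Its uniform norm and $\lambda$-H\"older seminorm on $[s,t]$ are
$\|f\|_{s,t,\infty}$ and $\|f\|_{s,t,\lambda}$, and we drop $s,t$ when the interval
is $[0,T]$. The Banach space of paths with $f_0=0$ and $\|f\|_\lambda<\infty$ is
denoted by $C^\lambda_0$. The norm $\|\cdot\|_{L^p}$ always refers to the
underlying probability space $(\Omega,\mathscr F,P)$.

Fix any $\alpha\in(1-H,\frac12)$. Then choose $\beta\in(\frac12,H)$ so close to $H$
that $\alpha+\beta>1$ and $3\beta-1>2H-\frac12$. The second condition can be met
because $H>\frac12$. As $\gamma_n\le Cn^{2H-1/2}$ in all three regimes,
\begin{equation}\label{small}
\gamma_nh^{3\beta-1}\to0 .
\end{equation}
Put $M=1+\sum_j\|B^j\|_\beta$. The letter $C$ stands for a deterministic constant
that does not depend on $n$, and $K$ for a random variable of the form
$C\exp(CM^{1/\beta})$. Both may vary from one occurrence to the next. By
Fernique's theorem $\E e^{\ep M^2}<\infty$ for some $\ep>0$. Since $1/\beta<2$,
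\emph{$K$ has finite moments of all orders}.

\subsection{Elements of Young integration}

Let $f$ and $g$ be H\"older continuous on $[s,t]$ of orders $\lambda$ and $\mu$,
where $\lambda+\mu>1$. Young \cite{Yo} proved that the Riemann sums of
$\int_s^tf\,dg$ converge, and that
\begin{equation}\label{young0}
|S-f_sg_{s,t}|\le C\|f\|_{s,t,\lambda}\|g\|_{s,t,\mu}(t-s)^{\lambda+\mu}
\end{equation}
whenever $S$ is the integral or \emph{any} of its left-point Riemann sums. We recall
the reason. A partition into $N\ge2$ intervals has an interior point $u$ whose
neighbors $u_\pm$ are at most $2(t-s)/(N-1)$ apart. Deleting $u$ changes the sum by
$f_{u_-,u}\,g_{u,u_+}$, and the resulting bounds are summable in $N$. We mostly use
(\ref{young0}) in the form
\begin{equation}\label{young}
|S|\le C\bigl(\|f\|_{s,t,\infty}+\|f\|_{s,t,\lambda}(t-s)^\lambda\bigr)
\|g\|_{s,t,\mu}(t-s)^\mu .
\end{equation}
Inequality (\ref{young0}) also gives the rule
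$\int\tilde f\,d(\int f\,dg)=\int\tilde ff\,dg$ for $\lambda$-H\"older $\tilde f$.
Integrands that jump at the points $t_k$ are integrated cell by cell.

We need two elementary properties of H\"older seminorms. By concavity,
\begin{equation}\label{glue}
\|f\|_\lambda\le N^{1-\lambda}\max_{l<N}\|f\|_{s_l,s_{l+1},\lambda}
\qquad\text{if }0=s_0<\dots<s_N=T,
\end{equation}
and directly from the definition,
\begin{equation}\label{interp}
\|f\|_\lambda\le(2\|f\|_\infty)^{1-\lambda/\mu}\|f\|_\mu^{\lambda/\mu}
\qquad\text{if }\lambda<\mu .
\end{equation}
Let $\cE$ be the closure in $C^\alpha_0$ of the piecewise linear paths with values
in $\R^{(m+1)\times(m+1)}$. It is a separable Banach space. By (\ref{interp}) and the
Arzel\`a--Ascoli theorem, closed balls of $C^\lambda_0$ are compact subsets of $\cE$
when $\lambda>\alpha$.

Finally, we use Kolmogorov's criterion in the following form; see
\cite[Appendix~A]{FV}. If a continuous process $\xi$ satisfies
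$\|\xi_{s,t}\|_{L^p}\le a(t-s)^\mu$ for all $s<t$, and $0<\lambda<\mu-1/p$, then
$\Lp{\|\xi\|_\lambda}\le Ca$.

\subsection{Elements of Gaussian analysis}

The general facts in this subsection can be found in \cite[Chapter~2]{NP}. Put
$\varphi(u)=c_H|u|^{2H-2}$ with $c_H=H(2H-1)$, and let
\[
Gf(u)=\int_0^T\varphi(u-v)f(v)\,dv .
\]
Since $\varphi$ is locally integrable, $G$ is a bounded operator on
$L^2([0,T];\R^m)$, whose inner product we write as $(\cdot,\cdot)$. The Wiener
integrals $B(f)=\sum_{j=1}^m\int_0^Tf^j\,dB^j$ have covariance
$\langle f,g\rangle_\cH=(f,Gg)$. In particular $G$ is symmetric and nonnegative,
so that
\begin{equation}\label{G}
(Gf,Gf)\le\|G\|\,\|f\|_\cH^2 .
\end{equation}
Let $\cH$ be the completion of $L^2([0,T];\R^m)$ for $\langle\cdot,\cdot\rangle_\cH$.
The double Wiener integral is the continuous linear map
$I_2\colon\cH^{\otimes2}\to L^2(\Omega)$ determined by
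$I_2(f\otimes g)=B(f)B(g)-\langle f,g\rangle_\cH$. If $F^*$ denotes $F$ with its two
factors exchanged, then $I_2(F^*)=I_2(F)$ and
\begin{equation}\label{I2}
\E[I_2(F)I_2(F')]=\langle F+F^*,F'\rangle_{\cH^{\otimes2}},
\qquad
\|I_2(F)\|_{L^p}\le C_p\|I_2(F)\|_{L^2}.
\end{equation}

For bounded Borel sets $D,D'\subset\R^2$ let
\[
[D,D']=\int_D\int_{D'}\varphi(u-u')\varphi(v-v')\,du'\,dv'\,du\,dv,
\]
and let $D^*$ be the reflection of $D$ in the diagonal. For $D\subset[0,T]^2$ and
$i,j\ge1$ put $I^{ij}(D)=I_2(\one_D\,e_i\otimes e_j)$, where $(e_i)$ is the standard
basis of $\R^m$. Then (\ref{I2}) reads
\begin{equation}\label{cov}
\E\bigl[I^{ij}(D)I^{i'j'}(D')\bigr]
=\delta_{ii'}\delta_{jj'}[D,D']+\delta_{ij'}\delta_{ji'}[D^*,D'] .
\end{equation}

The entries of $Q^n$ with $i,j\ge1$ are double integrals:
\begin{equation}\label{QI}
Q^{n,ij}_{s,t}=I^{ij}(D^n_{s,t}),
\qquad
D^n_{s,t}=\{(u,v):s\le v<t,\ \eta(v)\le u<v\}.
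\end{equation}
By additivity it is enough to check this for $s=t_k<t\le t_{k+1}$. For a partition
$(s_l)$ of $[s,t]$, the definition of $I_2$ gives
\[
\sum_lB^i_{s,s_l}B^j_{s_l,s_{l+1}}
=I^{ij}\Bigl(\bigcup_l\,[s,s_l)\times[s_l,s_{l+1})\Bigr)
+\frac{\delta_{ij}}2\Bigl((t-s)^{2H}-\sum_l(s_{l+1}-s_l)^{2H}\Bigr).
\]
As the mesh tends to zero, the left side tends to the Young integral. The first
term on the right tends to $I^{ij}(D^n_{s,t})$ in $L^2$ by (\ref{cov}) and dominated
convergence, and the second tends to $\delta_{ij}\kappa_{s,t}$. This proves
(\ref{QI}).

Integrating first in $u$ and $u'$, we find
\begin{equation}\label{DD}
\begin{split}
[D^n_{s,t},D^{n'}_{s,t}]&=\int_s^t\!\!\int_s^t\varphi(v-v')\,\varphi_{n,n'}(v,v')\,dv\,dv',\\
\varphi_{n,n'}(v,v')&:=\int_{\eta_n(v)}^v\int_{\eta_{n'}(v')}^{v'}\varphi(u-u')\,du'\,du
=\E\bigl[B^1_{\eta_n(v),v}B^1_{\eta_{n'}(v'),v'}\bigr].
\end{split}
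\end{equation}
This kernel satisfies
\begin{equation}\label{phin}
0\le\varphi_{n,n'}(v,v')\le\frac{C}{nn'}\,\varphi(v-v'),
\qquad
\varphi_{n,n}(v,v')\le h^{2H}.
\end{equation}
The last bound is the Cauchy--Schwarz inequality. The one before it follows by
applying $\int_{y-a}^{y+a}\varphi\le Ca\varphi(y)$ twice. This inequality is clear
if $a\le|y|/2$, and otherwise the integral is at most
$\int_{-3a}^{3a}\varphi=Ca^{2H-1}\le Ca\varphi(y)$.

\subsection{Stable convergence}

Random elements $w_n$ of a Polish space \emph{converge stably} to $w$, which is
defined on an extension of $(\Omega,\mathscr F,P)$, if
$\E[\xi\psi(w_n)]\to\E[\xi\psi(w)]$ for all bounded $\mathscr F$-measurable $\xi$
and all bounded continuous $\psi$. Equivalently, $(w_n,\xi)\to(w,\xi)$ in law for
every such $\xi$. The continuous mapping theorem then holds even for random maps.
This is standard (see \cite[Chapter~3]{HL}), and we include the proof.

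\begin{lemma}\label{l:stable}
Suppose that $w_n\to w$ stably. Let $\Phi(\omega,y)$ take values in a Polish space
and be $\mathscr F$-measurable in $\omega$ and continuous in $y$. Then
$\Phi(\cdot,w_n)\to\Phi(\cdot,w)$ stably.
\end{lemma}

\begin{proof}
Let $\Psi(\omega,y)=\xi(\omega)\psi(\Phi(\omega,y))$ with $|\xi|,|\psi|\le1$. Given
$\ep>0$, choose a compact set $S$ which contains each $w_n$, and $w$, with
probability at least $1-\ep$. Since $C(S)$ is separable, there are a finite
measurable partition $(\Omega_l)$ of $\Omega$ and points $\omega_l$ such that
$\Psi'=\sum_l\one_{\Omega_l}\Psi(\omega_l,\cdot)$ satisfies
$\E\sup_S|\Psi-\Psi'|\le\ep$. By definition
$\E\Psi'(\cdot,w_n)\to\E\Psi'(\cdot,w)$, and replacing $\Psi'$ by $\Psi$ changes
each expectation by at most $3\ep$.
\end{proof}

\subsection{The limiting Brownian motion}\label{s:W}

Let $H\le\frac34$. For $k\in\mathbb Z$ put $\Delta_k=\{(u,v):k\le u<v<k+1\}$ and
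\[
q_k=[\Delta_0,\Delta_k],\qquad r_k=[\Delta_0^*,\Delta_k].
\]
Both sequences are even in $k$. Each triangle has area $\frac12$, so both are
asymptotic to $\frac14c_H^2|k|^{4H-4}$ as $|k|\to\infty$. If $H<\frac34$, we set
$q=\sum_kq_k$ and $r=\sum_kr_k$. If $H=\frac34$, the sums over $|k|\le N$ are
asymptotic to $\frac12c_H^2\log N$, and we set $q=r=\frac12c_H^2$. Let
$W=(W^{ij})_{1\le i,j\le m}$ be a Brownian motion, independent of $\mathscr F$, with
\begin{equation}\label{W}
\E\bigl[W^{ij}_sW^{i'j'}_t\bigr]
=T^{4H-1}(s\wedge t)\bigl(q\,\delta_{ii'}\delta_{jj'}+r\,\delta_{ij'}\delta_{ji'}\bigr).
\end{equation}
The right side is a covariance because it is a limit of covariances, as Step~1 in
Section~\ref{s:clt} shows. This is the process $W$ of \cite[Section~2.4]{HLN}. We
complete it by $W^{ij}=0$ if $i=0$ or $j=0$.

\subsection{The limiting Rosenblatt process}\label{s:Z}

Let $H>\frac34$, so that $\varphi^2$ is locally integrable.

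\begin{lemma}\label{l:Z}
For each $t$, the matrices $nQ^n_t$ converge in $L^2$ to a limit $Z_t$. Moreover,
$Z^{0j}_t=Z^{j0}_t=\frac T2B^j_t$ for $0\le j\le m$.
\end{lemma}

\begin{proof}
The functions $\chi_n(v)=n(v-\eta_n(v))$ take values in $[0,T]$, and
$nQ^{n,00}_t=\int_0^t\chi_n\to Tt/2$. Hence, as $n,n'\to\infty$,
\begin{equation}\label{chi}
\iint\psi\cdot(\chi_n\otimes\chi_{n'})\to\frac{T^2}4\iint\psi,
\qquad
\iint\psi\cdot\bigl(\chi_n-\tfrac T2\bigr)^{\otimes2}\to0,
\end{equation}
first for indicators $\psi$ of rectangles, and then by density for all
$\psi\in L^1([0,T]^2)$.

The difference $nn'\varphi_{n,n'}(v,v')-\chi_n(v)\chi_{n'}(v')\varphi(v-v')$ tends
to zero for $v\ne v'$ by continuity of $\varphi$, and is bounded by $C\varphi(v-v')$
by (\ref{phin}). So (\ref{DD}), dominated convergence and (\ref{chi}) give
\[
nn'\,[D^n_{0,t},D^{n'}_{0,t}]\to\frac{T^2}4\int_0^t\!\!\int_0^t\varphi(v-v')^2\,dv\,dv'<\infty .
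\]
Thus $n\one_{D^n_{0,t}}e_i\otimes e_j$ is a Cauchy sequence in $\cH^{\otimes2}$, and
$nQ^{n,ij}_t$ converges for $i,j\ge1$.

For $j\ge1$, the variable $nQ^{n,0j}_t-\frac T2B^j_t$ is the Wiener integral
$\int_0^t(\chi_n-\frac T2)\,dB^j$, whose variance tends to zero by (\ref{chi}).
Finally, integration by parts on each cell gives
\[
n\bigl(Q^{n,0j}_t+Q^{n,j0}_t\bigr)=TB^j_{\eta(t)}+\chi_n(t)B^j_{\eta(t),t}\to TB^j_t .
\qedhere
\]
\end{proof}

The block $(Z^{ij})_{i,j\ge1}$ is the generalized Rosenblatt process of
\cite[Section~2.5]{HLN}. Indeed, the sums which define it there differ from
$nQ^{n,ij}_t$ only by contributions of the first and last cells, and these have
$L^2$ norm $O(n^{1-2H})$.

\section{Pathwise estimates for the solutions}\label{s:est}

In the notation of (\ref{Q}), the scheme (\ref{scheme}) is
\begin{equation}\label{scheme2}
X^n_t=x+\sum_j\int_0^tV_j(X^n_{\eta(s)})\,dB^j_s
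+\sum_{j=1}^m\int_0^tV_{jj}(X^n_{\eta(s)})\,d\kappa_s .
\end{equation}
The only property of $\kappa$ used in the pathwise arguments is
\begin{equation}\label{kappa}
0\le\kappa_{s,t}\le h^{2H-1}(t-s),\qquad s\le t .
\end{equation}
The next two lemmas are of a familiar kind; compare \cite{HN}, and \cite{NR} for
the use of an exponential weight.

\begin{lemma}\label{l:apriori}
There is a constant $c_0>0$ such that
$\|X\|_{s,t,\beta}+\|X^n\|_{s,t,\beta}\le CM$ whenever $M(t-s)^\beta\le c_0$. In
particular, $\|X\|_\beta+\|X^n\|_\beta\le K$.
\end{lemma}

\begin{proof}
Let $s'$ be the first grid point in $[s,t]$, or $s'=t$ if there is none. The
integrand $V_j(X^n_{\eta(\cdot)})$ is constant on $[s,s')$, and its integral over
$[s',t]$ is a left-point Riemann sum for $\int_{s'}^tV_j(X^n)\,dB^j$. By
(\ref{young}) and (\ref{kappa}),
\[
|X^n_{s,t}|\le C_1M(t-s)^\beta\bigl(1+\|X^n\|_{s,t,\beta}(t-s)^\beta\bigr).
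\]
Apply this to all subintervals of $[s,t]$. The seminorm on the right is finite, so
we obtain $\|X^n\|_{s,t,\beta}\le2C_1M$ as soon as $C_1M(t-s)^\beta\le\frac12$. The
same argument applies to $X$. The last assertion follows from (\ref{glue}).
\end{proof}

\begin{lemma}\label{l:linear}
Let $A_0,\dots,A_m$ be paths of $d\times d$ matrices such that $\|A_j\|_\infty\le C$,
and $\|A_j\|_{s,t,\beta}\le CM$ whenever $M(t-s)^\beta\le c_0$. For every
$g\in C^\alpha_0$ the equation
\begin{equation}\label{linear}
y_t=g_t+\sum_j\int_0^tA_j(s)y_s\,dB^j_s
\end{equation}
has a unique solution in $C^\alpha_0$, and $\|y\|_\alpha\le K\|g\|_\alpha$.
\end{lemma}

\begin{proof}
Define $\tau$ by $M\tau^\beta=\ep$, where $\ep\le c_0\wedge1$ is a constant to be
chosen. On $C^\alpha_0$ consider the norm
\[
N(y)=\sup_{0<t-s\le\tau}e^{-t/\tau}\frac{|y_{s,t}|}{(t-s)^\alpha}.
\]
By (\ref{glue}), $N(y)\le\|y\|_\alpha\le(1+T/\tau)e^{T/\tau}N(y)\le KN(y)$. If
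$t-s\le\tau$, then
\[
\|y\|_{s,t,\alpha}\le e^{t/\tau}N(y),\qquad
\|y\|_{0,t,\infty}\le2\tau^\alpha e^{t/\tau}N(y),\qquad
\|A_j\|_{s,t,\alpha}\le C\tau^{-\alpha}.
\]
For the middle bound, go back to time $0$ in steps of length $\tau$ and use
$\sum_{k\ge0}e^{-k}<2$. Since $\alpha+\beta>1$, (\ref{young}) now gives
\[
\Bigl|\sum_j\int_s^tA_jy\,dB^j\Bigr|
\le C\tau^\alpha e^{t/\tau}N(y)\,M(t-s)^\beta
\le C\ep\,e^{t/\tau}N(y)(t-s)^\alpha,
\]
with $C$ independent of $\ep$. Choose $\ep$ so that $C\ep\le\frac12$. The integral
operator in (\ref{linear}) then has norm at most $\frac12$ with respect to $N$.
Hence there is a unique solution, given by the Neumann series, and
$N(y)\le2N(g)$.
\end{proof}

\section{Rate of convergence and linearization of the error}\label{s:rate}

For $w\in\cE$, let $\cL w$ be the solution $U\in C^\alpha_0$ of
\begin{equation}\label{L}
U_t=\sum_j\int_0^t\nabla V_j(X_s)U_s\,dB^j_s+\sum_{i,j}\int_0^tV_{ij}(X_s)\,dw^{ij}_s .
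\end{equation}
By Lemmas \ref{l:apriori} and \ref{l:linear} and by (\ref{young}), the linear
operator $\cL$ is well defined, and
\begin{equation}\label{Lbound}
\|\cL w\|_\alpha\le K\|w\|_\alpha .
\end{equation}
For fixed $w$, the path $\cL w$ is obtained from Riemann sums and a Neumann series,
so it is measurable in $\omega$. The first assertion of the next theorem implies
(\ref{rate}), because $\|X-X^n\|_\infty\le T^\alpha\|X-X^n\|_\alpha$.

\begin{theorem}\label{t:rate}
Let $H\in(\frac12,1)$ and $b,\sigma\in C^2_b$. Let $X$ and $X^n$ be given by
\textup{(\ref{sde})} and \textup{(\ref{scheme})}. For every $p\ge1$,
\begin{equation}\label{main1}
\Lp{\|X-X^n\|_\alpha}\le C\gamma_n^{-1}
\end{equation}
and
\begin{equation}\label{main2}
\lim_{n\to\infty}\gamma_n\Lp{\|X-X^n-\cL Q^n\|_\alpha}=0 .
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step} 1. Define $\rho^n$ by the equation
\begin{equation}\label{modeq}
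X^n_t=x+\sum_j\int_0^tV_j(X^n_s)\,dB^j_s
-\sum_{i,j}\int_0^tV_{ij}(X^n_s)\,dQ^{n,ij}_s-\rho^n_t .
\end{equation}
We claim that
\begin{equation}\label{rho}
\|\rho^n\|_\beta\le Kh^{3\beta-1}.
\end{equation}
Inserting (\ref{Q}) and (\ref{scheme2}) into (\ref{modeq}), we find
\begin{equation}\label{rho2}
\rho^n_t=\sum_j\int_0^tR^j_s\,dB^j_s
+\sum_{j=1}^m\int_0^t\bigl[V_{jj}(X^n_s)-V_{jj}(X^n_{\eta(s)})\bigr]\,d\kappa_s,
\end{equation}
where, on a cell $[a,a+h]$,
\[
R^j_s=V_j(X^n_s)-V_j(X^n_a)-\sum_iV_{ij}(X^n_s)B^i_{a,s}.
\]
Take $u<v$ in this cell, and write $\approx$ for equality up to an error of at most
$Kh^\beta(v-u)^\beta$. By (\ref{kappa}), $\kappa_{u,v}\approx0$, and therefore
$X^n_{u,v}\approx\sum_iV_i(X^n_a)B^i_{u,v}$. The functions $\nabla V_j$ and $V_{ij}$
are bounded and Lipschitz, and $\|X^n\|_\beta\le K$. Hence
\begin{gather*}
V_j(X^n_v)-V_j(X^n_u)\approx\nabla V_j(X^n_a)X^n_{u,v}
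\approx\sum_iV_{ij}(X^n_a)B^i_{u,v},\\
V_{ij}(X^n_v)B^i_{a,v}-V_{ij}(X^n_u)B^i_{a,u}
\approx V_{ij}(X^n_v)B^i_{u,v}\approx V_{ij}(X^n_a)B^i_{u,v}.
\end{gather*}
So $R^j_{u,v}\approx0$, that is, $\|R^j\|_{a,a+h,\beta}\le Kh^\beta$. Since $R^j_a=0$,
inequality (\ref{young}) bounds the increment over $[u,v]$ of the first sum in
(\ref{rho2}) by $Kh^{2\beta}(v-u)^\beta$. The increment of the second sum is at most
$Kh^\beta\kappa_{u,v}$, which obeys the same bound. Thus
$\|\rho^n\|_{a,a+h,\beta}\le Kh^{2\beta}$ on each of the $n$ cells, and (\ref{glue})
gives (\ref{rho}).

\medskip
\textit{Step} 2. Put $Y=X-X^n$ and $A_j=\int_0^1\nabla V_j(X^n+uY)\,du$. Subtracting
(\ref{modeq}) from (\ref{sde}) gives
\begin{equation}\label{Y}
Y_t=\sum_j\int_0^tA_jY\,dB^j+\sum_{i,j}\int_0^tV_{ij}(X^n)\,dQ^{n,ij}+\rho^n_t .
\end{equation}
By Lemma~\ref{l:apriori}, the paths $A_j$ satisfy the hypotheses of
Lemma~\ref{l:linear}. That lemma, (\ref{young}) and (\ref{rho}) yield
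\begin{equation}\label{path1}
\|Y\|_\alpha\le K\ep_n,\qquad\text{where }\ep_n=\|Q^n\|_\alpha+h^{3\beta-1}.
\end{equation}
By Lemma~\ref{l:Q} and (\ref{small}), $\|\ep_n\|_{L^p}\le C\gamma_n^{-1}$ for every
$p$. Now (\ref{main1}) follows from the Cauchy--Schwarz inequality.

\medskip
\textit{Step} 3. By (\ref{L}) and (\ref{Y}), the path $Y-\cL Q^n$ solves
(\ref{linear}) with coefficients $\nabla V_j(X)$ and with
\[
g_t=\sum_j\int_0^t\bigl[A_j-\nabla V_j(X)\bigr]Y\,dB^j
+\sum_{i,j}\int_0^t\bigl[V_{ij}(X^n)-V_{ij}(X)\bigr]\,dQ^{n,ij}+\rho^n_t .
\]
Let $f$ be any of the expressions in square brackets. Then $f_0=0$,
$\|f\|_\beta\le K$ and $\|f\|_\infty\le C\|Y\|_\infty\le K\ep_n$. Fix
$\lambda\in(1-\alpha,\beta)$ and put $\theta=1-\lambda/\beta>0$. By (\ref{interp}),
$\|f\|_\lambda\le K\ep_n^\theta$. Note that $\lambda>\alpha$. We apply (\ref{young})
with exponents $(\alpha,\beta)$ to the first sum in $g$, and with exponents
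$(\lambda,\alpha)$ to the second. This gives
\[
\|g\|_\alpha\le K\ep_n^\theta\bigl(\|Y\|_\alpha+\|Q^n\|_\alpha\bigr)+Kh^{3\beta-1}.
\]
By Lemma~\ref{l:linear} and (\ref{path1}),
\begin{equation}\label{path2}
\|Y-\cL Q^n\|_\alpha\le K\bigl(\ep_n^{1+\theta}+h^{3\beta-1}\bigr).
\end{equation}
The $L^p$ norm of the right side is at most $C(\gamma_n^{-1-\theta}+h^{3\beta-1})$,
which is $o(\gamma_n^{-1})$ by (\ref{small}).
\end{proof}

\section{Central limit theorem for the error when $H\in(\frac12,\frac34]$}\label{s:clt}

In view of (\ref{main2}), it remains only to find the limit of $\gamma_nQ^n$. This
question no longer involves the equation.

\begin{theorem}\label{t:clt}
Let $H\in(\frac12,\frac34]$ and $b,\sigma\in C^2_b$, and let $W$ be as in
Section~\textup{\ref{s:W}}. Then $\gamma_n(X-X^n)$ converges stably in
$C([0,T];\R^d)$ to the solution $U=\cL W$ of
\begin{equation}\label{U}
U_t=\int_0^t\nabla b(X_s)U_s\,ds+\sum_{j=1}^m\int_0^t\nabla\sigma^j(X_s)U_s\,dB^j_s
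+\sum_{i,j=1}^m\int_0^t(\nabla\sigma^j\sigma^i)(X_s)\,dW^{ij}_s .
\end{equation}
\end{theorem}

\begin{remark}
Since $W$ is independent of $X$, the last integrals in (\ref{U}) may also be read as
It\^o integrals. Both readings are limits in probability of the same left-point
Riemann sums.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
By Lemma~\ref{l:Q}, the sequence $\gamma_nQ^n$ is tight in $\cE$, and its entries
with $i=0$ or $j=0$ tend to zero because $\gamma_n/n\to0$. In Steps 1 and 2 all
matrix indices are at least $1$.

\medskip
\textit{Step} 1. We show that $\gamma_n^2\,\E[Q^{n,ij}_sQ^{n,i'j'}_t]$ converges to
(\ref{W}). By (\ref{Qinc}) we may replace $s$ and $t$ by $\eta(s)=Nh$ and
$\eta(t)=N'h$. Put
\[
a_k=q_k\delta_{ii'}\delta_{jj'}+r_k\delta_{ij'}\delta_{ji'},\qquad
a=q\,\delta_{ii'}\delta_{jj'}+r\,\delta_{ij'}\delta_{ji'},
\]
and
\[
S_N=\sum_{k,l=0}^{N-1}a_{k-l}=\sum_{l=0}^{N-1}\sum_{|k|\le l}a_k .
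\]
By (\ref{cov}), (\ref{QI}), scaling and the evenness of $(a_k)$,
\[
\E\bigl[Q^{n,ij}_{Nh}Q^{n,i'j'}_{N'h}\bigr]
=h^{4H}\sum_{k=0}^{N-1}\sum_{l=0}^{N'-1}a_{k-l}
=\frac{h^{4H}}2\bigl(S_N+S_{N'}-S_{|N-N'|}\bigr).
\]
As $N\to\infty$, the definition of $q$ and $r$ gives $S_N=(a+o(1))N$ if
$H<\frac34$, and $S_N=(a+o(1))N\log N$ if $H=\frac34$. In both cases the last
display, multiplied by $\gamma_n^2$, tends to $\frac12aT^{4H-1}(s+t-|t-s|)$, as
required.

\medskip
\textit{Step} 2. Let $\Theta$ be a finite real linear combination of variables
$W^{ij}_t$, and let $\Theta_n$ be the same combination of the variables
$\gamma_nQ^{n,ij}_t$. By (\ref{QI}), $\Theta_n=I_2(F_n)$ for a matrix-valued kernel
$F_n=F_n^*$ with
\[
|F_n(u,v)|\le C\gamma_n\one_{\{|u-v|\le h\}}.
\]
As an integral operator on $L^2([0,T];\R^m)$, such a kernel has norm at most
$C\gamma_nh$. By (\ref{G}), for $f$ in this space,
\[
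|\langle F_n,f\otimes f\rangle_{\cH^{\otimes2}}|=|(Gf,F_nGf)|\le C\gamma_nh\,\|f\|_\cH^2 ,
\]
and the bound extends to all $f\in\cH$ by density. By the spectral theorem,
$F_n=\sum_l\nu_l\,f_l\otimes f_l$ for real numbers $\nu_l$ and an orthonormal basis
$(f_l)$ of $\cH$, both depending on $n$. The bound just proved and Step~1 show that
\[
\sup_l|\nu_l|\le C\gamma_nh\to0,\qquad 2\sum_l\nu_l^2=\E\Theta_n^2\to\E\Theta^2 .
\]

We finish with the classical computation for Gaussian quadratic forms. Let
$g\in\cH$ and $g_l=\langle g,f_l\rangle_\cH$. The variables $\xi_l=B(f_l)$ are
independent and standard normal, and
$\Theta_n+B(g)=\sum_l[\nu_l(\xi_l^2-1)+g_l\xi_l]$. Therefore
\begin{align*}
\E e^{\ii(\Theta_n+B(g))}
&=\prod_l(1-2\ii\nu_l)^{-1/2}\exp\Bigl(-\ii\nu_l-\frac{g_l^2}{2(1-2\ii\nu_l)}\Bigr)\\
&=\exp\Bigl(-\sum_l\bigl(\nu_l^2+\tfrac12g_l^2\bigr)\bigl(1+O(|\nu_l|)\bigr)\Bigr)
\to\exp\Bigl(-\tfrac12\E\Theta^2-\tfrac12\|g\|_\cH^2\Bigr).
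\end{align*}
So the finite-dimensional distributions of $(\gamma_nQ^n,B)$ converge to those of
$(W,B)$.

\medskip
\textit{Step} 3. By tightness, $(\gamma_nQ^n,B)\to(W,B)$ in law in
$\cE\times C([0,T];\R^m)$. It follows that $\gamma_nQ^n\to W$ stably in $\cE$.
Indeed, $Q^n$ is a function of $B$, so in the definition of stable convergence we
may replace $\xi$ by $\E[\xi\,|\,B]$, and then approximate this variable in $L^1$ by
bounded continuous functions of $B$. By (\ref{Lbound}) and Lemma~\ref{l:stable},
$\cL(\gamma_nQ^n)\to\cL W$ stably in $C([0,T];\R^d)$. The theorem now follows from
(\ref{main2}) and Slutsky's lemma.
\end{proof}

\section{Limit of the error in $L^p$ when $H\in(\frac34,1)$}\label{s:ros}

Here $\gamma_n=n$, and the entries of $Q^n$ that involve the drift contribute to
the limit as well.

\begin{theorem}\label{t:ros}
Let $H\in(\frac34,1)$ and $b,\sigma\in C^2_b$. The process $Z$ of
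Section~\textup{\ref{s:Z}} has a version with paths in $\cE$, and for every $p\ge1$,
\[
\lim_{n\to\infty}\Lp{\|n(X-X^n)-\overline U\|_\alpha}=0,
\]
where $\overline U=\cL Z$ is the solution of
\begin{equation}\label{Ubar}
\begin{split}
\overline U_t={}&\int_0^t\nabla b(X_s)\overline U_s\,ds
+\sum_{j=1}^m\int_0^t\nabla\sigma^j(X_s)\overline U_s\,dB^j_s
+\sum_{i,j=1}^m\int_0^t(\nabla\sigma^j\sigma^i)(X_s)\,dZ^{ij}_s\\
&+\frac T2\int_0^t(\nabla b\,b)(X_s)\,ds
+\frac T2\sum_{j=1}^m\int_0^t(\nabla b\,\sigma^j+\nabla\sigma^j\,b)(X_s)\,dB^j_s .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
The maps $t\mapsto nQ^n_t\in L^2(\Omega)$ converge pointwise by Lemma~\ref{l:Z} and
are equicontinuous by (\ref{Qinc}), so they converge uniformly. Thus, for
$\xi=nQ^n-n'Q^{n'}$, the number $\delta=\sup_t\|\xi_t\|_{L^2}$ tends to zero as
$n,n'\to\infty$. Each entry of $\xi$ is deterministic, Gaussian or a double
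integral. Hence, for $\lambda\in(\alpha,\frac12)$ and every $p$,
\[
\|\xi_{s,t}\|_{L^p}\le C\min\bigl\{\delta,(t-s)^{1/2}\bigr\}
\le C\delta^{1-2\lambda}(t-s)^\lambda .
\]
By Kolmogorov's criterion, $nQ^n$ is a Cauchy sequence in $L^p(\Omega;\cE)$ for
every $p$. Its limit is a version of $Z$. By (\ref{Lbound}),
\[
\|n(X-X^n)-\cL Z\|_\alpha\le n\|X-X^n-\cL Q^n\|_\alpha+K\|nQ^n-Z\|_\alpha ,
\]
and both terms tend to zero in $L^p$, the first by (\ref{main2}). Finally,
(\ref{Ubar}) is (\ref{L}) with $w=Z$, because $Z^{0j}=Z^{j0}=\frac T2B^j$.
\end{proof}

\section{The naive Euler scheme}\label{s:naive}

The pathwise estimates also give the limit theorem for the naive scheme, which is
proved in \cite{NN} in dimension one and in \cite[Theorem~10.1]{HLN} in general.

\begin{cor}
Let $H\in(\frac12,1)$ and $b,\sigma\in C^2_b$. Let $\widetilde X^n$ be defined by
\textup{(\ref{scheme})} without its last term. Put
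$J=\operatorname{diag}(0,1,\dots,1)$ and $w_t=\frac12T^{2H-1}tJ$. For every $p\ge1$,
\[
\lim_{n\to\infty}\Lp{\|n^{2H-1}(X-\widetilde X^n)-\cL w\|_\alpha}=0 .
\]
\end{cor}

\begin{proof}
Replacing $\kappa$ by $0$ in (\ref{Q}) and (\ref{scheme2}) preserves (\ref{kappa}).
So (\ref{path2}) holds with $\widetilde X^n$ in place of $X^n$ and
$\widetilde Q^n=Q^n+\kappa J$ in place of $Q^n$. By Lemma~\ref{l:Q},
$n^{2H-1}Q^n\to0$ in $L^p(\Omega;\cE)$. The functions $n^{2H-1}\kappa$ are uniformly
Lipschitz and equal $\frac12T^{2H-1}t$ at the grid points. By (\ref{interp}), it
follows that $n^{2H-1}\widetilde Q^n\to w$ in $L^p(\Omega;\cE)$ for every $p$. Since
$3\beta-1>2H-1$, the claim follows from (\ref{path2}) and (\ref{Lbound}).
\end{proof}

\appendix
\section{Appendix: Moments of the iterated integrals}

The following lemma is the source of the three rates in (\ref{rate}). Its proof
uses only Sections 2.1 and 2.2.

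\begin{lemma}\label{l:Q}
For all $p\ge1$, $0<\lambda<\frac12$ and $0\le s<t\le T$,
\begin{equation}\label{Qinc}
\|Q^{n,ij}_{s,t}\|_{L^p}\le C\gamma_n^{-1}(t-s)^{1/2},
\qquad
\Lp{\|Q^{n,ij}\|_\lambda}\le C\gamma_n^{-1}.
\end{equation}
If $i=0$ or $j=0$, both bounds hold with $n^{-1}$ in place of $\gamma_n^{-1}$.
\end{lemma}

\begin{proof}
The second bound follows from the first by Kolmogorov's criterion. Each increment
is deterministic, Gaussian or a double integral, so it suffices to prove the first
bound for $p=2$. For $i,j\ge1$, formulas (\ref{cov})--(\ref{phin}) give
\begin{align*}
\E|Q^{n,ij}_{s,t}|^2\le2[D^n_{s,t},D^n_{s,t}]
&\le C(t-s)\Bigl(h^{2H}\int_0^h\varphi(u)\,du+h^2\int_h^T\varphi(u)^2\,du\Bigr)\\
&\le C(t-s)\Bigl(h^{4H-1}+h^2\int_h^Tu^{4H-4}\,du\Bigr)
\le C(t-s)\gamma_n^{-2}.
\end{align*}
For the other entries, we have $|Q^{n,00}_{s,t}|\le h(t-s)$ and, for $j\ge1$,
\begin{align*}
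\E|Q^{n,j0}_{s,t}|^2&=\int_s^t\!\!\int_s^t\varphi_{n,n}(v,v')\,dv\,dv'\le Ch^2(t-s)^{2H},\\
\E|Q^{n,0j}_{s,t}|^2&=\int_s^t\!\!\int_s^t(v-\eta(v))(v'-\eta(v'))\varphi(v-v')\,dv\,dv'
\le h^2(t-s)^{2H}.
\end{align*}
Since $2H>1$ and $n^{-1}\le C\gamma_n^{-1}$, this proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
Aida, S. and Naganuma, N. (2023). An interpolation of discrete rough differential
equations and its applications to analysis of error distributions.
arXiv:2302.03912.

\bibitem{CNP}
Corcuera, J. M., Nualart, D. and Podolskij, M. (2014). Asymptotics of weighted
random sums. \textit{Commun. Appl. Ind. Math.} \textbf{6} e-486.

\bibitem{DGL}
Dareiotis, K., Gerencs\'er, M. and L\^e, K. (2023). A central limit theorem for the
Euler method for SDEs with irregular drifts. arXiv:2309.16339.

\bibitem{FV}
Friz, P. K. and Victoir, N. B. (2010). \textit{Multidimensional Stochastic Processes
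as Rough Paths}. Cambridge Univ. Press, Cambridge.

\bibitem{FU}
Fukasawa, M. and Ugai, T. (2021). Limit distributions for the discretization error
of stochastic Volterra equations. arXiv:2112.06471.

\bibitem{HL}
H\"ausler, E. and Luschgy, H. (2015). \textit{Stable Convergence and Stable Limit
Theorems}. Springer, Cham.

\bibitem{HLN}
Hu, Y., Liu, Y. and Nualart, D. (2016). Rate of convergence and asymptotic error
distribution of Euler approximation schemes for fractional diffusions.
\textit{Ann. Appl. Probab.} \textbf{26} 1147--1207.

\bibitem{HLN2}
Hu, Y., Liu, Y. and Nualart, D. (2015). Taylor schemes for rough differential
equations and fractional diffusions. arXiv:1510.08732.

\bibitem{HLN3}
Hu, Y., Liu, Y. and Nualart, D. (2021). Crank--Nicolson scheme for stochastic
differential equations driven by fractional Brownian motions.
\textit{Ann. Appl. Probab.} \textbf{31} 39--83.

\bibitem{HN}
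Hu, Y. and Nualart, D. (2007). Differential equations driven by H\"older continuous
functions of order greater than $1/2$. In \textit{Stochastic Analysis and
Applications}. Abel Symp. \textbf{2} 399--413. Springer, Berlin.

\bibitem{Hua}
Huang, C. (2021). Optimal convergence rate of modified Milstein scheme for SDEs with
rough fractional diffusions. arXiv:2103.11544.

\bibitem{JP}
Jacod, J. and Protter, P. (1998). Asymptotic error distributions for the Euler
method for stochastic differential equations. \textit{Ann. Probab.} \textbf{26}
267--307.

\bibitem{KP}
Kurtz, T. G. and Protter, P. (1991). Wong--Zakai corrections, random evolutions, and
simulation schemes for SDEs. In \textit{Stochastic Analysis} 331--346. Academic
Press, Boston.

\bibitem{LT}
Liu, Y. and Tindel, S. (2019). First-order Euler scheme for SDEs driven by fractional
Brownian motions: the rough case. \textit{Ann. Appl. Probab.} \textbf{29} 758--826.

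\bibitem{Ly}
Lyons, T. (1994). Differential equations driven by rough signals. I. An extension of
an inequality of L. C. Young. \textit{Math. Res. Lett.} \textbf{1} 451--464.

\bibitem{Mi}
Mishura, Y. S. (2008). \textit{Stochastic Calculus for Fractional Brownian Motion and
Related Processes}. Lecture Notes in Math. \textbf{1929}. Springer, Berlin.

\bibitem{NN}
Neuenkirch, A. and Nourdin, I. (2007). Exact rate of convergence of some
approximation schemes associated to SDEs driven by a fractional Brownian motion.
\textit{J. Theoret. Probab.} \textbf{20} 871--899.

\bibitem{NTU}
Neuenkirch, A., Tindel, S. and Unterberger, J. (2010). Discretizing the fractional
L\'evy area. \textit{Stochastic Process. Appl.} \textbf{120} 223--254.

\bibitem{NP}
Nourdin, I. and Peccati, G. (2012). \textit{Normal Approximations with Malliavin
Calculus}. Cambridge Univ. Press, Cambridge.

\bibitem{NR}
Nualart, D. and R\u{a}\c{s}canu, A. (2002). Differential equations driven by
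fractional Brownian motion. \textit{Collect. Math.} \textbf{53} 55--81.

\bibitem{Yo}
Young, L. C. (1936). An inequality of the H\"older type, connected with Stieltjes
integration. \textit{Acta Math.} \textbf{67} 251--282.

\end{thebibliography}
\end{document}
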